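\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HHH}{\mathrm{H}}
\newcommand{\WW}{\mathrm{W}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\wid}{wid}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\str}{str}

\title[The unstable comparison problem]{Coarse geometry of mixed commutator length: sweepouts and the unstable comparison problem}
\author{Claude}
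\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a normal subgroup of a group $G$ with finitely generated quotient $\Gamma$. The stable lengths $\scl_{G,N}$ and $\scl_G$ are known to be bi-Lipschitz equivalent exactly when the space $\WW(G,N)$ vanishes. We compare the lengths $\cl_{G,N}$ and $\cl_G$ themselves. We prove that $\cl_{G,N}$ is a minimax genus of sweepouts, up to an additive error at most the rank of $\Gamma$. We deduce that the two lengths are always equivalent if $\Gamma$ is hyperbolic. If $\Gamma$ is abelian-by-(virtually polycyclic), we characterize their equivalence and determine the coarse kernel. We also show that equivalence can fail when $\WW(G,N)=0$, even for a free group $G$ of finite rank.
\end{abstract}

\maketitle

\section{Introduction: unstable comparison problem}

\subsection{Main results: comparison before stabilization}
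Let $G$ be a group, $N$ a normal subgroup and $p\colon G\to\Gamma=G/N$ the quotient map. The \emph{mixed commutator length} $\cl_{G,N}(y)$ of $y\in[G,N]$ is the least number of factors $[f,x]$, with $f\in G$ and $x\in N$, whose product is $y$. The ordinary commutator length is $\cl_G=\cl_{G,G}$. The stable versions $\scl_{G,N}$ and $\scl_G$ are the growth rates of these functions along powers.

Kawasaki, Kimura, Maruyama, Matsushita and Mimura \cite{PartI} proved that $\scl_{G,N}$ and $\scl_G$ are bi-Lipschitz equivalent if and only if $\WW(G,N)=0$. Here $\WW(G,N)$ is the space of $G$-invariant homogeneous quasimorphisms on $N$, divided by the sum of the invariant homomorphisms and the restrictions of homogeneous quasimorphisms on $G$.

We study the \emph{unstable comparison problem}, raised in \cite[Section~1]{Bavard}: when is there a constant $C$ such that $\cl_{G,N}\le C\cdot\cl_G$ on $[G,N]$? (The inequality $\cl_G\le\cl_{G,N}$ is trivial.) Such a bound implies its stable counterpart. It cannot be obtained from Bavard duality, which sees only the stable lengths. The following object will take over the role of $\WW(G,N)$.

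\begin{definition}[genus norm]
Set $\Lambda(G,N)=p_*\HHH_2(G)\subseteq\HHH_2(\Gamma)$. For $\alpha\in\Lambda(G,N)$, let $\|\alpha\|$ be the least genus of a closed connected oriented surface $\Theta\to BG$ with $p_*[\Theta]=\alpha$.
\end{definition}

The function $\|\cdot\|$ is a group norm: it is symmetric, subadditive, and zero only at $0$. We call a group \emph{abelian-by-\textup{(}virtually polycyclic\textup{)}} if it has an abelian normal subgroup with virtually polycyclic quotient. Finite groups, polycyclic groups and finitely generated metabelian groups are examples.

\begin{mthm}[unstable comparison]\label{A}
Let $G$ be any group and $N$ a normal subgroup such that $\Gamma=G/N$ is finitely generated.
\begin{enumerate}
\item If $\Gamma$ is hyperbolic, then $\cl_{G,N}$ and $\cl_G$ are bi-Lipschitz equivalent on $[G,N]$.
\item If $\Gamma$ is abelian-by-\textup{(}virtually polycyclic\textup{)}, then the following are equivalent.
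\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cl_{G,N}$ and $\cl_G$ are bi-Lipschitz equivalent on $[G,N]$.
\item $\cl_{G,N}-\cl_G$ is bounded on $[G,N]$.
\item The genus norm is bounded on $\Lambda(G,N)$.
\end{enumerate}
\end{enumerate}
\end{mthm}

The stable theory does not decide the unstable problem.

\begin{mthm}[failure invisible to quasimorphisms]\label{B}
There are pairs $(G,N)$ such that $\WW(G,N)=0$ and $\scl_{G,N}=\scl_G$ on $[G,N]$, while $\cl_{G,N}$ is unbounded on $\{y\in[G,N]\mid\cl_G(y)=1\}$. Such a pair can be chosen in either of the following forms.
\begin{enumerate}
\item $G$ has three generators and $N=[G,G]$.
\item $G$ is free of rank four.
\end{enumerate}
\end{mthm}

The two examples have different causes. In (1) the genus norm is unbounded but sublinear. In (2) we have $\Lambda(G,N)=0$, and the obstruction is three-dimensional. In particular, the hypotheses on $\Gamma$ in the two parts of Theorem~\ref{A} cannot be dropped.

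\subsection{$\Gamma$-surfaces and width}
A \emph{$\Gamma$-surface} is a closed oriented surface $\Sigma$, possibly disconnected or empty, with a map to $B\Gamma$. We regard it up to homotopy and orientation-preserving homeomorphism, and we ignore sphere components. Write $g(\Sigma)$ for the sum of the genera of the components.

If a simple closed curve in $\Sigma$ has null-homotopic image, we may cut along it and cap off with two discs. This is a \emph{compression}; it is well defined because $\pi_2(B\Gamma)=0$. The inverse operation attaches a \emph{tube} along a path in $B\Gamma$.

\begin{definition}[width]
Write $\Sigma\sim_k\Sigma'$ if one can pass from $\Sigma$ to $\Sigma'$ by finitely many compressions and their inverses, through $\Gamma$-surfaces that all satisfy $g\le k$. The \emph{width} $\wid(\Sigma)$ is the least $k$ with $\Sigma\sim_k\emptyset$, or $\infty$ if there is none.
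\end{definition}

A \emph{spanning surface} of $y\in N$ is a compact connected oriented surface $S\to BG$ with one boundary component, which represents $y$. Equivalently, it is an expression of $y$ as a product of $g(S)$ commutators in $G$. Projecting to $B\Gamma$ and capping off the boundary gives a $\Gamma$-surface $\bar S$.

\begin{theorem}[minimax formula]\label{minimax}
Assume that $\Gamma=G/N$ is generated by $d$ elements. Then for every $y\in[G,N]$,
\[
\min_S\wid(\bar S)\ \le\ \cl_{G,N}(y)\ \le\ \min_S\wid(\bar S)+d,
\]
where $S$ runs over the spanning surfaces of $y$.
\end{theorem}

Thus only the largest genus met in a sweepout matters, and the number of moves is irrelevant.

\subsection{Relation to the previous work}
\begin{enumerate}
\item Equivalence of $\cl_{G,N}$ and $\cl_G$ was proved in \cite{Bavard} for split extensions and for finite $\Gamma$. In \cite{Wreath} the two lengths were shown to coincide for locally cyclic $\Gamma$, and $\cl_{G,N}$ was computed in certain wreath products. See also \cite[Section~10]{Survey}.
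\item For hyperbolic $\Gamma$, equivalence of the stable lengths follows from an extension theorem of Tao; see \cite[Subsection~1.3]{PartII}. Theorem~\ref{A}~(1) strengthens this equivalence. For finitely generated $G$ and nilpotent $\Gamma$, the stable coarse kernel was determined in \cite{PartII}. We give an unstable counterpart in Section~\ref{sec:kernel}.
\item Livingston \cite{Liv} and Dunfield--Thurston \cite{DT} classified surjections from surface groups onto a finite group after stabilization. The tube slides of Section~\ref{sec:minimax} come from their work. Width is a variant of the thin position of Scharlemann--Thompson \cite{ST}.
\end{enumerate}

\subsection{Strategy of the proofs}
For Theorem~\ref{minimax}, we add $d$ handles that carry generators of $\Gamma$. A tube that is no longer needed can then be slid over these handles, made trivial, and used again.

Theorem~\ref{A} thereby reduces to upper bounds on width. For (2) we split off tori with abelian image and store them in a fixed number of handles. The result does not depend on the order of splitting. To see this we adapt Putman's method \cite{Put} of finding special handles inside arbitrary subsurfaces of a fixed genus. For (1) we use separator theorems for graphs to bound area linearly in genus; estimates of this type go back to Ol'shanskii \cite{Ol}.

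Theorem~\ref{B}~(1) uses small cancellation, in the spirit of Muranov \cite{Mu}. For Theorem~\ref{B}~(2) we use the area obstruction to sweeping out hyperbolic $3$-manifolds \cite{BCW,La}. We transfer it to a finitely generated group by summing projections over cosets, as in \cite{HO,FPS}. The new point there is a bound that is uniform over infinitely many manifolds.

\subsection{Further direction: finitely presented quotients}
For an arbitrary finitely generated $\Gamma$, our results reduce the comparison problem to a question on width, but they do not answer that question. In particular, we do not know whether $\Gamma$ can be finitely presented in Theorem~\ref{B}~(2).

\subsection*{Organization of the present paper}
Section~\ref{sec:kernel} states the results on coarse kernels, and Section~\ref{sec:prelim} collects preliminaries. Theorem~\ref{minimax} is proved in Section~\ref{sec:minimax}, and Theorems~\ref{A} and~\ref{C} in Section~\ref{sec:proofs}. Section~\ref{sec:appl} gives applications. The examples are constructed in Section~\ref{sec:examples}.

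\subsection*{Notation and conventions}
We set $[a,b]=aba^{-1}b^{-1}$. Unless stated otherwise, homology has integer coefficients and cohomology has real coefficients. The compact oriented surface of genus $h$ with one boundary component is $\Sigma_{h,1}$, and a \emph{handle} is an embedded copy of $\Sigma_{1,1}$. For commuting $a,b\in\Gamma$, the symbol $T(a,b)$ denotes the torus whose standard generators map to $a$ and $b$. We set $T_0=T(1,1)$.

\section{Main result on coarse kernels}\label{sec:kernel}
Give $[G,N]$ and $[G,G]$ the bi-invariant metrics defined by $\cl_{G,N}$ and $\cl_G$. Following \cite{LV}, a \emph{coarse kernel} of the inclusion $[G,N]\to[G,G]$ is a $\cl_G$-bounded subset of $[G,N]$ such that every $\cl_G$-bounded subset of $[G,N]$ lies in a bounded $\cl_{G,N}$-neighborhood of it.

\begin{mthm}[unstable coarse kernel]\label{C}
Let $\Gamma$ be finitely generated and abelian-by-\textup{(}virtually polycyclic\textup{)}. There is a constant $C$, depending only on $\Gamma$, such that the following hold whenever $G/N=\Gamma$.
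\begin{enumerate}
\item For every $y\in[G,N]$ and every spanning surface $S$ of $y$, we have $[\bar S]\in\Lambda(G,N)$ and
\[
\bigl|\,\cl_{G,N}(y)-\|[\bar S]\|\,\bigr|\le g(S)+C.
\]
\item There is a map $\kappa\colon\Lambda(G,N)\to[G,N]$ whose image is a coarse kernel, and which satisfies, for all $\alpha$ and $\beta$,
\begin{gather*}
\cl_{G,N}\bigl(\kappa(\alpha+\beta)^{-1}\kappa(\alpha)\kappa(\beta)\bigr)\le C,\\
\bigl|\,\cl_{G,N}(\kappa(\alpha)^{-1}\kappa(\beta))-\|\beta-\alpha\|\,\bigr|\le C.
\end{gather*}
\end{enumerate}
In particular, the coarse kernel exists and is isomorphic to $(\Lambda(G,N),\|\cdot\|)$ as a coarse group.
\end{mthm}

The stable coarse kernel in \cite{PartII} is always $(\ZZ^n,\|\cdot\|_1)$ for some $n$. In the unstable setting, every group norm on $\ZZ^\ell$ with integer values occurs.

\begin{theorem}[realization of norms]\label{realize}
Let $\ell\ge1$ and let $\nu\colon\ZZ^\ell\to\ZZ_{\ge0}$ be a group norm. There is a group $G$ with $\ell+2$ generators such that, for $N=[G,G]$, we have $\Lambda(G,N)\cong\ZZ^\ell$ and $\nu/12\le\|\cdot\|\le7\nu$.
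\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Spanning surfaces and homology}
\begin{lemma}\label{hopf}
Let $S$ be a spanning surface of $y\in N$, and set $\alpha=[\bar S]$. Then $y\in[G,N]$ if and only if $\alpha\in\Lambda(G,N)$. In this case $\|\alpha\|\le g(S)+\cl_{G,N}(y)$, and $y$ has a spanning surface $S'$ of genus $g(S)+\|\alpha\|$ with $[\bar S']=0$.
\end{lemma}

\begin{proof}
In the exact sequence $\HHH_2(G)\to\HHH_2(\Gamma)\to N/[G,N]$, the class $\alpha$ maps to that of $y^{\pm1}$. This gives the first assertion. A shortest expression of $y$ by mixed commutators is a spanning surface of class zero. Gluing it to $S$ with reversed orientation gives the inequality. For $S'$, take the connected sum of $S$ with a closed surface in $BG$ that realizes $\|-\alpha\|$.
\end{proof}

\subsection{Elementary moves}
A \emph{cut system} on a connected surface of genus $g$ is a family of $g$ disjoint simple closed curves with connected complement. By the change of coordinates principle, its curves are freely homotopic to $b_1,\dots,b_g$ for some standard generating system $a_1,b_1,\dots,a_g,b_g$. This also holds on $\Sigma_{g,1}$, with boundary $\prod_i[a_i,b_i]$.

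\begin{lemma}\label{moves}
\begin{enumerate}
\item Two homologous connected $\Gamma$-surfaces are related by compressions along non-separating curves and their inverses, through connected surfaces. Here the sphere counts as connected.
\item A map from a closed connected oriented surface to a graph is null-homotopic on each curve of some cut system.
\item Suppose that two disjoint oriented curves in $\Sigma$ map to the same loop. Let $\Sigma'$ be obtained by cutting along both and regluing crosswise. Then $\Sigma\sim_{g(\Sigma)+1}\Sigma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\Omega_2(B\Gamma)=\HHH_2(\Gamma)$, the surfaces cobound a connected $3$-manifold over $B\Gamma$. It has a handle decomposition consisting of $1$-handles followed by $2$-handles. The level surfaces give the sequence.

(2) Make the map transverse to the midpoints of the edges. The preimage is a union of curves, and the map is null-homotopic on each complementary region. Add curves in these regions until all regions are planar. The resulting family contains a cut system.

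(3) Attach a tube joining corresponding points of the two curves. Their band sum over the tube, with one orientation reversed, has null-homotopic image. Compressing it gives $\Sigma'$.
\end{proof}

The torus $T(a,b)$ is unchanged by simultaneous conjugation and by the action of $\mathrm{SL}_2(\ZZ)$. In particular, $T(a^{-1},b)=T(a,b^{-1})$. If $a$ commutes with $b$ and $b'$, then
\begin{equation}\label{tori}
T(a,1)\sim_1\emptyset,\qquad T(a,b)\sqcup T(a,b')\sim_2T(a,bb'),
\end{equation}
where the second relation is Lemma~\ref{moves}~(3). The same relations hold in the first variable. We also use freely that $\Sigma\sim_k\Sigma'$ implies $\Sigma\sqcup\Theta\sim_{k+g(\Theta)}\Sigma'\sqcup\Theta$.

\subsection{Pictures}
Let $X$ be a presentation complex. Every map from a closed surface to $X$ is homotopic to a \emph{picture}; see \cite{BP}. In a picture, finitely many disjoint discs, called \emph{vertices}, map to $2$-cells by characteristic maps. The rest maps to the $1$-skeleton, transversely to the midpoints of the edges. The preimage of these midpoints consists of circles and of arcs joining vertices, so the vertices and arcs form an embedded graph.

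The \emph{area} is the number of vertices. Their signed count, relator by relator, is the class of the picture in $\HHH_2(X)$. The \emph{length} of a transverse curve is the number of its crossings with arcs and circles.

For a finite presentation of a hyperbolic group, there is a constant $D$ with the following property. If a picture on a disc or an annulus has boundary of total length $\ell$, then some picture on the same surface, with the same boundary, has area at most $D\ell$. These are the linear isoperimetric inequalities for discs and annuli; see \cite[Chapter~III.$\Gamma$]{BH} and \cite{AW}.

\subsection{Quoted results}
\begin{theorem}[{Putman \cite[Theorem~D]{Put}}]\label{putman}
In a closed connected oriented surface of genus at least $2h+1$, any two embedded copies of $\Sigma_{h,1}$ are joined by a finite sequence of such copies in which consecutive terms are disjoint up to isotopy.
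\end{theorem}

The next statement combines planarization \cite{DV} with the planar separator theorem \cite{LT}.

\begin{theorem}\label{separator}
There is an absolute constant $c$ with the following property. For every $r\ge1$, a graph with $n$ vertices on a closed oriented surface of genus $g$ has a set of at most $c(\sqrt{gn}+n/\sqrt r)$ vertices whose removal leaves components with at most $r$ vertices.
\end{theorem}

\begin{theorem}[{\cite[Theorems~1.10 and~2.1]{Space}}]\label{space}
If $\Gamma$ is amenable, then $\WW(G,N)$ is isomorphic to the space of classes in $p^*\HHH^2(\Gamma)$ that have a bounded representative. If $\Gamma$ is solvable and $\WW(G,N)=0$, then $\scl_{G,N}=\scl_G$ on $[G,N]$.
\end{theorem}

\section{The minimax formula}\label{sec:minimax}
Call a $\Gamma$-surface \emph{full} if it is connected and its fundamental group maps onto $\Gamma$.

\begin{lemma}\label{slide}
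Let $Y$ be full and $\Sigma$ arbitrary. Attach to $Y\sqcup\Sigma$ a tube with one foot on $Y$. The resulting $\Gamma$-surface depends only on the component containing the other foot.
\end{lemma}

\begin{proof}
Moving a foot within its component only changes the path in $B\Gamma$ along which the tube runs. Two paths with the same endpoints differ by a loop at the foot on $Y$. As $Y$ is full, this loop is homotopic to the image of a loop $\delta$ in $Y$ that avoids the other foot. Dragging the foot once around $\delta$ identifies the two $\Gamma$-surfaces.
\end{proof}

Hence, by joining each component of $\Sigma$ to $Y$ with a tube, we obtain a well-defined full surface $Y\#\Sigma$. We write $Y\#jT_0$ for the sum with $j$ copies of $T_0$.

\begin{lemma}\label{reuse}
If $Y$ is full and $\Sigma\sim_k\Sigma'$, then
\[
Y\#\Sigma\#(k-g(\Sigma))T_0=Y\#\Sigma'\#(k-g(\Sigma'))T_0.
\]
\end{lemma}

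\begin{proof}
We may assume that $\Sigma'$ is obtained from $\Sigma$ by attaching one tube. Suppose first that the tube joins distinct components $\Sigma_1$ and $\Sigma_2$. Then $g(\Sigma')=g(\Sigma)$. Join the new component to $Y$ at a point of $\Sigma_1$, and apply Lemma~\ref{slide} to the full surface $Y\#\Sigma_1$. This gives $Y\#\Sigma'=Y\#\Sigma$.

Otherwise $g(\Sigma')=g(\Sigma)+1$. Both $Y\#\Sigma'$ and $Y\#\Sigma\#T_0$ arise from the full surface $Y\#\Sigma$ by attaching one tube. They are equal by Lemma~\ref{slide}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minimax}]
Let $S$ be given by a shortest expression $y=\prod_i[f_i,x_i]$ with $x_i\in N$. Compressing the curves of the $x_i$ turns $\bar S$ into a sphere. This proves the first inequality.

For the second, let $S$ be a spanning surface with $k=\wid(\bar S)<\infty$. Choose $u_1,\dots,u_d\in G$ whose images generate $\Gamma$. Let $Y$ be the full surface of genus $d$ given by $\prod_j[p(u_j),1]=1$. Append to the expression of $S$ the factors $[u_1,1],\dots,[u_d,1]$ and $k-g(S)$ factors $[1,1]$. We obtain a spanning surface $S'$ of $y$ of genus $k+d$. By Lemma~\ref{reuse},
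\[
\bar S'=Y\#\bar S\#(k-g(S))T_0=Y\#kT_0 .
\]
So $\bar S'$ has a cut system whose curves are trivial in $\Gamma$. Isotope it off the capping disc. We get a cut system on $S'$ whose curves map into $N$. In an adapted standard generating system, the boundary $y$ is a product of $k+d$ mixed commutators.
\end{proof}

\section{Proofs of the comparison theorems}\label{sec:proofs}

\subsection{Width in abelian-by-(virtually polycyclic) groups}
For finite and for abelian groups, the next lemma is known; compare \cite{DT,Put}.

\begin{lemma}\label{handle}
For every virtually polycyclic group $Q$ there is $h\ge1$ such that every homomorphism $\pi_1(\Sigma_{h,1})\to Q$ is trivial on some handle.
\end{lemma}

\begin{proof}
The property passes to extensions. Indeed, suppose that $h_1$ works for a normal subgroup $Q_1$ and $h_2$ works for $Q/Q_1$. Then $\Sigma_{h_1h_2,1}$ contains $h_1$ disjoint handles that map into $Q_1$. Joining them by bands gives a copy of $\Sigma_{h_1,1}$ that maps into $Q_1$, and this copy contains the required handle. It remains to treat cyclic groups and finite groups.

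If $Q$ is cyclic, the homomorphism factors through the algebraic intersection number with a non-separating curve. For $h=2$ there is a handle disjoint from that curve.

Let $|Q|=q<\infty$. By the pigeonhole principle, any sequence of $q$ elements of $Q$ has a non-empty block of consecutive terms with product $1$. The surface $\Sigma_{q,1}$ contains a sphere with $q+1$ holes whose standard generators are homologically independent. Products of consecutive generators are represented by non-separating simple curves. So $\Sigma_{q,1}$ contains a handle in which one standard generator dies.

Consequently $\Sigma_{q^2,1}$ contains a copy of $\Sigma_{q,1}$ on which the homomorphism factors through a handlebody of genus $q$. By the pigeonhole principle again, a primitive element of the fundamental group of the handlebody dies. Every change of free basis is induced by a homeomorphism of the handlebody fixing a boundary disc. This gives a handle on which both generators die.
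\end{proof}

In the rest of this subsection, $\Gamma$ is finitely generated and $A$ is an abelian normal subgroup with $\Gamma/A$ virtually polycyclic. Fix $h$ as in Lemma~\ref{handle} for $\Gamma/A$. Since $\Gamma/A$ is finitely presented, $A$ is the normal closure of finitely many elements $c_1,\dots,c_s$. We write the group $A^s$ additively, and for $m\in A^s$ we set
\[
\sigma(m)=T(c_1,m_1)\sqcup\dots\sqcup T(c_s,m_s).
\]
By \eqref{tori}, we have $\sigma(0)\sim_s\emptyset$ and $\sigma(m)\sqcup\sigma(m')\sim_{2s}\sigma(m+m')$. Let $\mathcal R$ be the quotient of $A^s$ by the subgroup generated by all $m$ with $\sigma(m)\sim_{2s+2}\emptyset$.

\begin{lemma}\label{register}
\begin{enumerate}
\item If $m$ and $m'$ have the same class in $\mathcal R$, then $\sigma(m)\sim_{3s+2}\sigma(m')$.
\item For each torus $T=T(a,b)$ with $a,b\in A$, there is $m$ with $T\sim_{s+2}\sigma(m)$. The class $\xi(T)\in\mathcal R$ of such an $m$ depends only on $T$.
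\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\sigma(n)\sim_{2s+2}\emptyset$, then $\sigma(m)\sim_{3s+2}\sigma(m)\sqcup\sigma(n)\sim_{2s}\sigma(m+n)$ for every $m$. Now use symmetry and transitivity.

(2) Write $a$ as a product of elements $\gamma c_i^{\pm1}\gamma^{-1}$, and start from $T\sqcup\sigma(0)$. By \eqref{tori} we can split off one torus
\[
T(\gamma c_i^{\pm1}\gamma^{-1},b)=T(c_i,\gamma^{-1}b^{\pm1}\gamma)
\]
and merge it with the $i$-th torus of $\sigma$. Repeat this until $T$ has become $T(1,b)$, and compress that torus. The genus never exceeds $s+2$. If $m$ and $m'$ both work, then
\[
\sigma(m-m')\sim_{2s}\sigma(m)\sqcup\sigma(-m')\sim_{2s+2}\sigma(m')\sqcup\sigma(-m')\sim_{2s}\emptyset .\qedhere
\]
\end{proof}

\begin{proposition}\label{additive}
Set $K=2h+3s+2$. If $\Sigma$ and $\Sigma'$ are homologous connected $\Gamma$-surfaces of genus at most $g$, then $\Sigma\sim_{g+K}\Sigma'$. Moreover, every class in $\HHH_2(\Gamma)$ is represented by a connected surface of genus at most $K$.
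\end{proposition}

\begin{proof}
Call a handle $H\subset\Sigma$ an \emph{$A$-handle} if its fundamental group maps into $A$. Every copy of $\Sigma_{h,1}$ contains one. As $A$ is abelian, $\partial H$ can be compressed. This gives a torus $T_H$ and a connected surface $\Sigma_H$ of genus $g(\Sigma)-1$. By Lemma~\ref{register}~(2), there is a representative $m_H$ of $\xi(T_H)$ such that
\begin{equation}\label{split}
\Sigma\sqcup\sigma(m)\sim_{g(\Sigma)+2s+1}\Sigma_H\sqcup\sigma(m+m_H)\qquad(m\in A^s).
\end{equation}

We shall assign to each connected $\Sigma$ and each $r\in\mathcal R$ a $\sim_K$-class $\langle\Sigma,r\rangle$ so that the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $g(\Sigma)\le2h$ and $m$ represents $r$, then $\langle\Sigma,r\rangle$ is the class of $\Sigma\sqcup\sigma(m)$.
\item $\langle\Sigma,r\rangle=\langle\Sigma_H,r+\xi(T_H)\rangle$ for every $A$-handle $H$.
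\end{enumerate}
For $g(\Sigma)\le2h$, rule (a) is well defined by Lemma~\ref{register}~(1), and it satisfies (b) by \eqref{split}.

For $g(\Sigma)\ge2h+1$ we argue by induction on the genus and take (b) as the definition. We must check that two $A$-handles $H$ and $H'$ give the same value. If they are disjoint, then by the induction hypothesis both values equal
\[
\langle(\Sigma_H)_{H'},\,r+\xi(T_H)+\xi(T_{H'})\rangle .
\]
In general, choose a copy of $\Sigma_{h,1}$ disjoint from $H$ and a copy disjoint from $H'$. Join these copies by a sequence as in Theorem~\ref{putman}, and pick an $A$-handle in each term. We obtain a sequence of $A$-handles from $H$ to $H'$ in which consecutive terms are disjoint up to isotopy. So the two values agree.

Next we claim that $\langle\Sigma^+,r\rangle=\langle\Sigma,r\rangle$ if $\Sigma^+$ compresses to $\Sigma$ along a non-separating curve. If $g(\Sigma)<h$, this follows from (a). Otherwise $\Sigma^+$ has an $A$-handle $H$ disjoint from the curve. Then $(\Sigma^+)_H$ compresses to $\Sigma_H$, and the claim follows from (b) by induction on the genus.

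By the claim and Lemma~\ref{moves}~(1), homologous connected surfaces have the same class $\langle\Sigma,0\rangle$. On the other hand, iterating \eqref{split} gives
\[
\Sigma\sim_{g(\Sigma)+2s+1}\Sigma_0\sqcup\sigma(m),
\]
where $g(\Sigma_0)\le2h$ and the right-hand side represents $\langle\Sigma,0\rangle$. Both assertions follow.
\end{proof}

\subsection{Proofs of Theorem~\ref{C} and Theorem~\ref{A}~(2)}
\begin{proof}[Proof of Theorem~\ref{C}]
Let $\Gamma$ be generated by $d$ elements, and let $K$ be as above. Set $\alpha=[\bar S]$, and take $S'$ from Lemma~\ref{hopf}. By Proposition~\ref{additive}, $\wid(\bar S')\le g(S)+\|\alpha\|+K$. Theorem~\ref{minimax} and Lemma~\ref{hopf} now give
\begin{equation}\label{formula}
\|\alpha\|-g(S)\le\cl_{G,N}(y)\le\|\alpha\|+g(S)+K+d .
\end{equation}
This proves (1).

For $\alpha\in\Lambda(G,N)$, take a connected $\Gamma$-surface of genus at most $K$ in the class $\alpha$. Lift the images of its standard generators to $G$, and let $\kappa(\alpha)$ be the corresponding product of commutators. It has a spanning surface of genus at most $K$ and class $\alpha$. So $\cl_G(\kappa(\alpha))\le K$, and $\kappa(\alpha)\in[G,N]$ by Lemma~\ref{hopf}.

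The two elements displayed in (2) have spanning surfaces of genus at most $3K$, of classes $0$ and $\beta-\alpha$ respectively. Hence \eqref{formula} gives both inequalities, with $C=4K+d$. Finally, let $y\in[G,N]$, and let $\alpha$ be the class of a spanning surface of genus $\cl_G(y)$. Then $\kappa(\alpha)^{-1}y$ has a spanning surface of class $0$ and genus at most $\cl_G(y)+K$. Thus $\cl_{G,N}(\kappa(\alpha)^{-1}y)\le\cl_G(y)+C$, and the image of $\kappa$ is a coarse kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}~(2)]
Condition (iii) implies (ii) by \eqref{formula}, and (ii) implies (i) because $\cl_G(y)\ge1$ for $y\ne1$. If (i) holds, then $\cl_{G,N}\circ\kappa$ is bounded, and \eqref{formula} gives (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{A}~(1)}
In this subsection $\Gamma$ is hyperbolic. Fix a finite presentation complex $X$, and let $L$ bound the lengths of the relators. The first lemma deals with torsion.

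\begin{lemma}\label{hyptori}
There are $s\ge1$ and a finite set $\mathcal F$ of $\Gamma$-surfaces of genus $s$ with the following properties. Some $R\in\mathcal F$ satisfies $R\sim_s\emptyset$. For every $R\in\mathcal F$ and every torus $T$, there is $R'\in\mathcal F$ with $R\sqcup T\sim_{s+3}R'$.
\end{lemma}

\begin{proof}
We use three facts from \cite[Chapter~III.$\Gamma$]{BH}: $\Gamma$ contains no $\ZZ^2$, centralizers of elements are finitely generated, and the elements of finite order form finitely many conjugacy classes. Let $a_1,\dots,a_s$ represent these classes, and let $e$ be a common multiple of their orders. In the centralizer of $a_i$, the commutators and the $e$-th powers generate a subgroup of finite index. Fix a transversal containing $1$. Let $\mathcal F$ consist of the surfaces $\bigsqcup_iT(a_i,m_i)$ with each $m_i$ in the $i$-th transversal.

On any torus, some primitive class has image of finite order. So the torus equals some $T(a_i,b)$, and we can merge it with $T(a_i,m_i)$ by \eqref{tori}. To move $m_ib$ back into the transversal within genus $s+3$, it suffices to show that $T(a,w)\sim_3\emptyset$. Here $a=a_i$, and $w$ is a commutator or an $e$-th power in the centralizer. For $w=[u,v]$, we have
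\[
T(a,w)\sim_2T(a,uvu^{-1})\sqcup T(a,v^{-1})=T(a,v)\sqcup T(a,v^{-1})\sim_2\emptyset .
\]
For $w=u^e$, use $T(a^j,u)\sqcup T(a,u^{e-j})\sim_3T(a^{j+1},u)\sqcup T(a,u^{e-j-1})$ for $0\le j<e$.
\end{proof}

\begin{proposition}\label{area}
There is a constant $C_0$ with the following property. Every connected $\Gamma$-surface $\Sigma$ of genus $g\ge2$ satisfies $\Sigma\sim_{g+s+3}\Sigma'\sqcup R$, where $R\in\mathcal F$ and $\Sigma'$ is a connected picture of genus $g$ and area at most $C_0g$.
\end{proposition}

\begin{proof}
Pairs $(\Sigma',R)$ with all the stated properties except the area bound exist. Choose one for which the area $n$ of $\Sigma'$ is least. We claim that
\begin{equation}\label{iso}
\text{a disc or annulus in $\Sigma'$ with boundary length $\ell$ has area at most $D\ell$.}
\end{equation}
Replacing a disc does not change the $\Gamma$-surface, so the claim holds for discs. Suppose that $\Sigma''$ arises by replacing an annulus $U'$ with an annulus $U''$ that has the same boundary. Let $T$ be the torus $U'\cup(-U'')$. Cutting $\Sigma''$ and $T$ along one boundary curve of $U''$ and regluing crosswise gives $\Sigma'$, up to homotopy. By Lemmas~\ref{moves}~(3) and~\ref{hyptori}, we have $\Sigma'\sqcup R\sim_{g+s+3}\Sigma''\sqcup R'$ for some $R'\in\mathcal F$. Minimality now gives \eqref{iso}.

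Apply Theorem~\ref{separator} to the graph of the picture, with $r$ to be chosen, and let $Z$ be the set of removed vertices. Take thin disjoint regular neighborhoods $P$ of the remaining components. Their boundary curves cross only arcs that end in $Z$, so they have total length at most $L|Z|$.

Among the discs in $\Sigma'$ bounded by these curves, consider the maximal ones. They are disjoint, and by \eqref{iso} they contain at most $DL|Z|$ vertices in total. If $P$ lies in none of them, then each inessential boundary curve of $P$ bounds one of them. Add these discs to $P$ to form $P^+$.

The subsurfaces $P^+$ are disjoint and have essential boundary. So each is an annulus or has negative Euler characteristic, and at most $2g-2$ are of the second kind. By \eqref{iso}, the annuli contain at most $DL|Z|$ vertices in total. Each $P$ contains at most $r$ vertices. Therefore
\[
n\le(1+2DL)|Z|+2gr\le(1+2DL)\,c\,\bigl(\sqrt{gn}+n/\sqrt r\bigr)+2gr .
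\]
Fix $r$ with $(1+2DL)c/\sqrt r\le1/2$. The inequality then bounds $n/g$ by a constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}~(1)]
Let $\tilde\Lambda\subseteq\HHH_2(X)$ be the preimage of $\Lambda(G,N)$. It is free abelian of finite rank; fix a basis $z_1,\dots,z_q$. For each $j$, choose a closed connected surface $\Theta_j\to BG$ whose projection represents the image of $z_j$ in $\HHH_2(\Gamma)$. The kernel of $\HHH_2(X)\to\HHH_2(\Gamma)$ consists of spherical classes. So this projection is represented by a picture of class $z_j$. Fix these pictures, and fix pictures for the members of $\mathcal F$. The implied constants below depend only on these choices.

Let $1\ne y\in[G,N]$, and let $S$ be a spanning surface of genus $g=\max\{2,\cl_G(y)\}$. Apply Proposition~\ref{area} to $\bar S$. The picture $\Sigma'\sqcup R$ has area $O(g)$, and its class lies in $\tilde\Lambda$ by Lemma~\ref{hopf}. Hence this class is $\sum_jk_jz_j$ with $\sum_j|k_j|=O(g)$.

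Form the connected sum of $S$ with $|k_j|$ copies of each $\Theta_j$, oriented so as to cancel this class. We obtain a spanning surface $S'$ of $y$ with $\bar S'\sim_{O(g)}\Omega$. Here $\Omega$ is a picture of genus and area $O(g)$ whose class in $\HHH_2(X)$ is zero.

The vertices of $\Omega$ can therefore be paired so that partners map to the same $2$-cell with opposite orientations. Remove all vertices and glue the boundary circles of partners. The new surface has genus $O(g)$ and compresses to $\Omega$. It maps to the $1$-skeleton of $X$, so it also compresses to $\emptyset$ by Lemma~\ref{moves}~(2). Thus $\wid(\bar S')=O(g)$, and Theorem~\ref{minimax} gives $\cl_{G,N}(y)=O(\cl_G(y))$.
\end{proof}

\section{Applications}\label{sec:appl}
For hyperbolic $G$, the criterion of \cite{PartI} governs the unstable lengths as well, and with an additive error.

\begin{corollary}
Let $G$ be hyperbolic and let $G/N$ be abelian-by-\textup{(}virtually polycyclic\textup{)}. Then $\cl_{G,N}-\cl_G$ is bounded on $[G,N]$ if and only if $\WW(G,N)=0$.
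\end{corollary}

\begin{proof}
If the difference is bounded, then the stable lengths agree, and $\WW(G,N)=0$ by \cite{PartI}. Conversely, let $\WW(G,N)=0$. Every class in $\HHH^2(G)$ is bounded \cite{Mi}, so $p^*\HHH^2(\Gamma)=0$ by Theorem~\ref{space}. Hence the finitely generated abelian group $\Lambda(G,N)$ is finite, and Theorem~\ref{A}~(2) applies.
\end{proof}

The classification of Dunfield and Thurston \cite{DT} extends from finite groups to virtually polycyclic groups.

\begin{corollary}
Let $\Gamma$ be virtually polycyclic. For all sufficiently large $g$, two full $\Gamma$-surfaces of genus $g$ are equal if and only if they have the same class in $\HHH_2(\Gamma)$.
\end{corollary}

\begin{proof}
Take $h$ and $K$ for $A=1$, and let $Y$ be the surface of genus $d$ from the proof of Theorem~\ref{minimax}. Let $g\ge2h+K+d$. By Lemma~\ref{handle}, a full surface of genus $g$ has the form $\Sigma_0\#(g-2h)T_0$, with $\Sigma_0$ full of genus $2h$. Since $Y\sim_d\emptyset$, Lemma~\ref{reuse} rewrites it as $Y\#\Sigma_0\#(g-d-2h)T_0$. By Proposition~\ref{additive} and Lemma~\ref{reuse}, this surface depends only on $[\Sigma_0]$.
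\end{proof}

\section{Proofs of Theorem~\ref{realize} and Theorem~\ref{B}}\label{sec:examples}

\subsection{Abelian quotients}
\begin{proof}[Proof of Theorem~\ref{realize}]
Take generators $a_1,\dots,a_\ell,b,c$. For $n\in\ZZ^\ell\setminus\{0\}$, set $a^n=a_1^{n_1}\cdots a_\ell^{n_\ell}$ and $g_n=\nu(n)+6$. Choose powers of two $t(n,j)$ for $1\le j\le2g_n$, all distinct as $(n,j)$ varies. Define
\[
x_{n,1}=c^{t(n,1)}a^nc^{-t(n,1)},\qquad x_{n,j}=c^{t(n,j)}bc^{-t(n,j)}\quad(j\ge2).
\]
Let $R_n$ be the cyclic reduction of $\prod_{i=1}^{g_n}[x_{n,2i-1},x_{n,2i}]$, and let $G$ be presented by all the relators $R_n$. Then $\Gamma=\ZZ^{\ell+2}$, and $R_n$ defines a surface of genus $g_n$ with class $n\wedge b\in\bigwedge^2\Gamma=\HHH_2(\Gamma)$. These surfaces generate $\HHH_2(G)$. So $\Lambda(G,N)=\ZZ^\ell\wedge b$, and $\|n\wedge b\|\le g_n\le7\nu(n)$.

Between cyclically consecutive commutators of $R_n$ lies a power of $c$. Call this power, together with the two adjacent letters, a \emph{marker}. The $g_n$ markers of $R_n$ are disjoint. A difference of two distinct powers of two determines both of them. Hence each marker occurs at exactly one position among all the cyclic words $R_m^{\pm1}$, and so does its inverse.

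Let $n\ne0$ and $g=\|n\wedge b\|$. Consider pictures over this presentation, on possibly disconnected closed surfaces of total genus at most $g$, with class $n\wedge b$ in $\HHH_2(\Gamma)$. Choose one with the least number $k$ of vertices. If the vertices are labelled $R_{n_j}^{\pm1}$, then $n=\sum_j\pm n_j$.

Replace the surface by a regular neighborhood of the graph of the picture, capped off by discs. This does not raise the genus, and it makes every face a disc. No face is a monogon, because the relators are cyclically reduced. Merge parallel arcs across all bigons into bands. No band reads a marker or its inverse. Otherwise it would join mirror-image vertices at matching positions, and these could be cancelled, contrary to minimality.

So the $j$-th vertex meets at least $g_{n_j}$ ends of bands. All faces now have at least three sides, so by Euler's formula there are at most $3k+6g$ bands. Thus $\sum_jg_{n_j}\le6k+12g$, and $\nu(n)\le\sum_j\nu(n_j)\le12g$.
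\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}~(1)]
Take $\ell=1$ and $\nu(n)=\lceil\sqrt{|n|}\,\rceil$ above. By Lemma~\ref{hopf}, the commutator $[a^n,b]$ lies in $[G,N]$, and $\cl_{G,N}([a^n,b])\ge\nu(n)/12-1$.

Let $\theta\in\HHH^2(\Gamma)$ be such that $p^*\theta$ is bounded. The value of a bounded class on a surface is at most a constant times the genus. Hence $n\,\theta(a\wedge b)=O(\sqrt{|n|})$. So $\theta$ vanishes on $\Lambda(G,N)$, that is, $p^*\theta=0$. Theorem~\ref{space} gives $\WW(G,N)=0$ and $\scl_{G,N}=\scl_G$.
\end{proof}

\subsection{Projections to cosets}
Let $E$ be the free group on $a,b$, with Cayley tree $\mathcal T$. Let $C\le E$ be generated by the words
\[
c_n=b\,a^{20n+1}\,b\,a^{20n+2}\cdots b\,a^{20n+20}\,b\qquad(n\ge1).
\]
The folded graph of $C$ arises from a wedge of circles by identifying their common initial segments and their common terminal segments. This folding preserves the homotopy type, so the $c_n$ form a free basis of $C$. Each word $ba^jb$ with $j\ge1$ labels at most one path in the folded graph.

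\begin{lemma}\label{projection}
One can assign $E$-equivariantly an element $p_x(y)\in x$ to each ordered pair of distinct cosets $x,y\in E/C$ so that the following holds. For distinct cosets $y_0,y_1,y_2$, there are at most $42$ other cosets $x$ for which $p_x(y_0),p_x(y_1),p_x(y_2)$ are pairwise distinct.
\end{lemma}

\begin{proof}
For a coset $x$, let $\mathcal T_x\subset\mathcal T$ be the corresponding copy of the universal cover of the folded graph. Mark in $\mathcal T_x$ the midpoint of the central letter $b$ of every copy of every $c_n$. The marks cut $\mathcal T_x$ into \emph{cells}, each containing exactly one element of $x$.

A \emph{piece} of $\mathcal T_x$ is a point, or a segment in $\mathcal T_x\cap\mathcal T_y$ for some $y\ne x$. A piece contains no path labelled $(ba^jb)^{\pm1}$ with $j\ge1$. A segment joining two distinct marks contains eight such paths with disjoint interiors. Hence
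\begin{equation}\label{pieces}
\text{no segment joining two distinct marks is covered by four pieces.}
\end{equation}
In particular $\mathcal T_x\cap\mathcal T_y$ contains no line, so $E$ acts freely on ordered pairs of distinct cosets.

Let $q_x(y)$ be the nearest-point projection of $\mathcal T_y$ to $\mathcal T_x$. It is a single vertex or equals $\mathcal T_x\cap\mathcal T_y$. Choose a vertex $t_x(y)\in q_x(y)$ equivariantly, and let $p_x(y)$ be the element of $x$ in its cell.

Fix vertices $z_i\in\mathcal T_{y_i}$, and let $o$ be their median. Call a point \emph{special} if it is $o$, or if it is the last point of $\mathcal T_{y_j}$ on the segment from $z_j$ to $z_i$ for some $i\ne j$. There are at most seven special points.

Let $x$ be as in the statement. Write $t_i=t_x(y_i)$, and let $s_i\in q_x(y_i)$ be the projection of $z_i$ to $\mathcal T_x$. The $t_i$ lie in three distinct cells, and the cells are arranged as a tree. So two of the points, say $t_i$ and $t_j$, are separated by at least two marks. The segments $[t_i,s_i]$ and $[s_j,t_j]$ are pieces. By \eqref{pieces}, the segment $[s_i,s_j]=\mathcal T_x\cap[z_i,z_j]$ is not covered by two pieces.

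We claim that $[s_i,s_j]$ contains a special point. Suppose that it misses $o$. After exchanging $i$ and $j$ if necessary, it lies in $[z_i,o]$. Then $s_j=s_l$, where $l$ is the third index. Since $t_j\ne t_l$, the set $q_x(y_{j'})$ has more than one point for some $j'\in\{j,l\}$. Hence $s_j\in\mathcal T_{y_{j'}}$. But $s_i\notin\mathcal T_{y_{j'}}$, because $[s_i,s_j]$ is not a piece. This proves the claim.

If three segments of a line share a point, then one lies in the union of the other two. So each choice of a side $[z_i,z_j]$ and a special point accounts for at most two cosets $x$. This gives at most $3\cdot7\cdot2=42$ cosets.
\end{proof}

For a group $H$, let $\mathrm C_n(H)$ denote the $H$-coinvariants of the oriented integral $n$-chains of the full simplex with vertex set $H$. A tuple with a repeated entry is zero. After tensoring with $\RR$, this complex computes $\HHH_*(H;\RR)$.

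\begin{proposition}\label{retraction}
Let $B$ be a group containing $C$, and let $\Gamma=E*_CB$. There are homomorphisms $\Phi\colon\mathrm C_n(\Gamma)\to\mathrm C_n(B)$ for $n=2,3$, with $\partial\Phi=\Phi\partial$, that fix the simplices with all vertices in $B$ and send every simplex to a sum of at most $45$ simplices.
\end{proposition}

\begin{proof}
The edges of the Bass--Serre tree are the cosets in $\Gamma/C$. Extend $p_x(y)$ equivariantly to all pairs of distinct edges that meet at a vertex of type $E$. Define a $B$-equivariant map $\pi\colon\Gamma\to B$ as follows. For $\gamma\in B$, set $\pi(\gamma)=\gamma$. Otherwise, let $x,y$ be the first two edges of the geodesic from the vertex $B$ to the vertex $\gamma B$, and set $\pi(\gamma)=p_x(y)\in x\subseteq B$. Put
\[
\Phi(\gamma_0,\dots,\gamma_n)=\sum_{fB\in\Gamma/B}\bigl(\pi(f^{-1}\gamma_0),\dots,\pi(f^{-1}\gamma_n)\bigr).
\]
Each term is independent of the representative $f$.

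We count the vertices $fB$ for which the first three entries are distinct. Let $v$ be the median of $\gamma_0B,\gamma_1B,\gamma_2B$. If $fB$ has distance at least two from $v$, then two of the three geodesics from $fB$ share their first two edges, and two entries agree. So if $v$ has type $B$, only $v$ can contribute. If $v$ has type $E$, the three geodesics from $v$ begin with distinct edges $y_0,y_1,y_2$. The three neighbors of $v$ along these edges may contribute, and by Lemma~\ref{projection} at most $42$ other neighbors do.

Thus each sum has at most $45$ non-zero terms, and $\partial\Phi=\Phi\partial$ holds term by term. If all $\gamma_i$ lie in $B$, then every term with $fB\ne B$ has equal entries and vanishes.
\end{proof}

\subsection{Proof of Theorem~\ref{B}~(2)}
\emph{Step 1: the pair.}
Take closed oriented hyperbolic $3$-manifolds $M_k$ with $\vol(M_k)\to\infty$ and with Cheeger constants at least some $h_0>0$. Congruence covers of an arithmetic manifold have these properties; see \cite{La}. Let $X_k$ be the exterior of a simple closed geodesic in $M_k$, and set $L_k=\pi_1(X_k)$. The manifold $X_k$ is irreducible with torus boundary. So it is aspherical, and $\HHH_3(L_k;\RR)=0$. Let $\mu_k,\lambda_k\in L_k$ be the images of a basis of $\pi_1(\partial X_k)$.

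Let $L$ be the free product of all the $L_k$, and let $l_1,l_2,\dots$ generate $L$. Set $B=L\times F(s,t)$, where $F(s,t)$ is free of rank two. Embed $C$ in $B$ by $c_n\mapsto(l_n,s^nts^{-n})$. Then $\Gamma=E*_CB$ is generated by $a,b,s,t$. Let $G$ be the free group on these four letters, and let $N$ be the kernel of $G\to\Gamma$.

Let $y_k\in G$ be the commutator of lifts of $\mu_k$ and $\lambda_k$. The torus $T(\mu_k,\lambda_k)$ bounds $X_k$, so $y_k\in[G,N]$ by Lemma~\ref{hopf}.

\smallskip
\emph{Step 2: the stable lengths.}
Let $y\in[G,N]$, and let $S$ be a spanning surface of $y^n$ of genus $\cl_G(y^n)$. Since $\HHH_2(G)=0$, the surface $\bar S$ is null-homologous and has finite width. Join $j$ copies of $S$ to span $y^{nj}$, and sweep out the copies one at a time. Theorem~\ref{minimax} gives
\[
\cl_{G,N}(y^{nj})\le(j-1)\cl_G(y^n)+\wid(\bar S)+4 .
\]
Divide by $nj$, and let $j\to\infty$ and then $n\to\infty$. We obtain $\scl_{G,N}=\scl_G$. Hence $\WW(G,N)=0$ by \cite{PartI}.

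\smallskip
\emph{Step 3: straightening.}
Fix $k$. Through the retraction $B\to L_k$ and the map $L_k\to\pi_1(M_k)$, the group $B$ acts on hyperbolic $3$-space. The elements $\mu_k$ and $\lambda_k$ preserve a lift of the geodesic; choose a point $o$ on this lift.

Send a simplex $(b_0,\dots,b_n)$ of $B$ to the geodesic simplex on $b_0o,\dots,b_no$, projected to $M_k$ and viewed as a current. Composing with $\Phi$ gives maps $\str$ on $\mathrm C_2(\Gamma)$ and $\mathrm C_3(\Gamma)$ that commute with $\partial$. We identify the resulting $3$-currents with integer-valued functions on $M_k$. By Proposition~\ref{retraction}, the image of a $2$-simplex has mass at most $45\pi$. The image of a $3$-simplex has $L^1$-norm at most $45v_3$, where $v_3$ is the volume of the regular ideal tetrahedron.

For commuting $u,v\in\Gamma$, set $z(u,v)=(1,u,uv)-(1,v,uv)$. This chain is zero if $u=1$ or $v=1$. Also $\str z(\mu_k,\lambda_k)=0$, since all its vertices lie on one geodesic. We claim that
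\begin{equation}\label{degree}
w\in\mathrm C_3(\Gamma),\quad\partial w=z(\mu_k,\lambda_k)\quad\Longrightarrow\quad\str w\equiv\pm1 .
\end{equation}
Indeed, the image of $\Phi w$ in $\mathrm C_3(L_k)$ has boundary $z(\mu_k,\lambda_k)$. As $\HHH_3(L_k;\RR)=0$, all chains in $\mathrm C_3(L_k)$ with this boundary give the same function. One such chain comes from a triangulation of $X_k$. Its straightening is homotopic, as a map of pairs, to the map $X_k\to M_k$ that collapses $\partial X_k$ onto the geodesic. That map has degree $\pm1$, which proves \eqref{degree}.

\smallskip
\emph{Step 4: the lower bound.}
Suppose that $y_k$ is a product of $K\ge1$ mixed commutators. Together with the definition of $y_k$, this gives a homomorphism $\pi_1(\Sigma)\to G$, where $\Sigma$ is closed of genus $K+1$. Every triangulation of $\Sigma$ whose only vertex is the base point has $4K+2$ triangles, and it defines a cycle in $\mathrm C_2(\Gamma)$.

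Suppose that a standard generating system has images $u_i,v_i\in\Gamma$ with $[u_i,v_i]=1$ for all $i$. Take a triangulation that contains the loops of the generators and of their commutators. In the $i$-th pentagon, with vertex labels $1,u_i,u_iv_i,v_i,1$, draw the diagonals from $u_iv_i$. All other triangles have equal vertex labels, so the cycle is $\sum_iz(u_i,v_i)$.

For the given generating system, this cycle is $z(\mu_k,\lambda_k)$. Since $G$ is free, Lemma~\ref{moves}~(2) provides another system for which the cycle is $0$. Any two triangulations with this single vertex are related by flips \cite{Hat}, and a flip changes the cycle by the boundary of one $3$-simplex. We thus obtain cycles $z_0=z(\mu_k,\lambda_k),z_1,\dots,z_q=0$, each a sum of at most $4K+2$ simplices. We also obtain chains $w_0=0,w_1,\dots,w_q$ with $\partial w_j=z_0-z_j$, such that each $w_{j+1}-w_j$ is a single simplex.

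Set $m_j=\str w_j$. Its total variation is the mass of $\str z_j$, which is at most $45\pi(4K+2)$. Let $n_j\in\ZZ$ be a median of $m_j$. By the coarea formula and the definition of the Cheeger constant,
\[
\int_{M_k}|m_j-n_j|\le\frac{45\pi(4K+2)}{h_0}.
\]
We have $n_0=0$, and $n_q=\pm1$ by \eqref{degree}. Hence $n_j\ne n_{j+1}$ for some $j$. Since $\int|m_{j+1}-m_j|\le45v_3$, it follows that
\[
\vol(M_k)\le\frac{90\pi(4K+2)}{h_0}+45v_3 .
\]
Therefore $\cl_{G,N}(y_k)\to\infty$, while each $y_k$ is a single commutator. \qed

\begin{thebibliography}{99}
\bibitem{AW} M. Arenas and D. T. Wise, \emph{Linear isoperimetric functions for surfaces in hyperbolic groups}, arXiv:2205.10096.
\bibitem{BCW} D. Bachman, D. Cooper and M. E. White, \emph{Large embedded balls and Heegaard genus in negative curvature}, Algebr. Geom. Topol. 4 (2004).
\bibitem{BP} W. A. Bogley and S. J. Pride, \emph{Calculating generators of $\Pi_2$}, in: Two-dimensional homotopy and combinatorial group theory, Cambridge Univ. Press, 1993.
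\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem{DV} H. N. Djidjev and S. M. Venkatesan, \emph{Planarization of graphs embedded on surfaces}, in: Lecture Notes in Comput. Sci. 1017, Springer, 1995.
\bibitem{DT} N. M. Dunfield and W. P. Thurston, \emph{Finite covers of random $3$-manifolds}, Invent. Math. 166 (2006).
\bibitem{FPS} R. Frigerio, M. B. Pozzetti and A. Sisto, \emph{Extending higher-dimensional quasi-cocycles}, J. Topol. 8 (2015).
\bibitem{Hat} A. Hatcher, \emph{On triangulations of surfaces}, Topology Appl. 40 (1991).
\bibitem{HO} M. Hull and D. Osin, \emph{Induced quasicocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. 13 (2013).
\bibitem{Space} M. Kawasaki, M. Kimura, S. Maruyama, T. Matsushita and M. Mimura, \emph{The space of non-extendable quasimorphisms}, arXiv:2107.08571.
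\bibitem{Wreath} \bysame, \emph{Mixed commutator lengths, wreath products and general ranks}, arXiv:2203.04048.
\bibitem{Survey} \bysame, \emph{Survey on invariant quasimorphisms and stable mixed commutator length}, arXiv:2212.11180.
\bibitem{PartI} \bysame, \emph{Coarse geometry of stable mixed commutator length I: duality and functional analysis on chains}, arXiv:2605.19843.
\bibitem{PartII} \bysame, \emph{Coarse geometry of stable mixed commutator length II: coarse kernels for nilpotent quotients}, arXiv:2611.16600.
\bibitem{Bavard} M. Kawasaki, M. Kimura, T. Matsushita and M. Mimura, \emph{Bavard's duality theorem for mixed commutator length}, arXiv:2007.02257.
\bibitem{La} M. Lackenby, \emph{Heegaard splittings, the virtually Haken conjecture and Property $(\tau)$}, Invent. Math. 164 (2006).
\bibitem{LV} A. Leitner and F. Vigolo, \emph{An invitation to coarse groups}, Lecture Notes in Math. 2339, Springer, 2023.
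\bibitem{LT} R. J. Lipton and R. E. Tarjan, \emph{Applications of a planar separator theorem}, SIAM J. Comput. 9 (1980).
\bibitem{Liv} C. Livingston, \emph{Stabilizing surface symmetries}, Michigan Math. J. 32 (1985).
\bibitem{Mi} I. Mineyev, \emph{Straightening and bounded cohomology of hyperbolic groups}, Geom. Funct. Anal. 11 (2001).
\bibitem{Mu} A. Muranov, \emph{Finitely generated infinite simple groups of infinite commutator width}, Internat. J. Algebra Comput. 17 (2007).
\bibitem{Ol} A. Yu. Ol'shanskii, \emph{Homomorphism diagrams of surface groups}, Siberian Math. J. 30 (1989).
\bibitem{Put} A. Putman, \emph{Partial Torelli groups and homological stability}, arXiv:1901.06624.
\bibitem{ST} M. Scharlemann and A. Thompson, \emph{Thin position for $3$-manifolds}, Contemp. Math. 164 (1994).
\end{thebibliography}

\end{document}
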